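# Exact Landau-Zener-Stückelberg law for the Rabi-like frequency in transverse/longitudinal dual dressing of a qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the frequency of the Rabi-like oscillations of a qubit in the XZ dual-dressing configuration, a problem left open by Fregosi et al. A flow that preserves the quasienergies carries the qubit to infinite dressing amplitude. It shows that the two-passage Landau-Zener-Stückelberg formula, with renormalized parameters, is exact for every non-circular dressing. Monotone quantities of the flow give an explicit lower bound on the frequency, which needs no small parameter and is asymptotically sharp. We then express the renormalized parameters through Hankel functions. The resulting closed formula is exact at lowest order in the tunneling, contains the complete first correction to the adiabatic-impulse model, and has a proved error bound that is uniform in the static field and the dressing phase.

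## Introduction

The slow evolution of a periodically driven quantum system is set by its Floquet quasienergies [1]. When a strong drive sweeps a qubit repeatedly through an avoided crossing, their difference appears as a slow oscillation of the populations. This Rabi-like oscillation is a basic observable of Landau-Zener-Stückelberg-Majorana (LZSM) interferometry [2,3].

Fregosi et al. [4] studied rubidium and caesium atoms dressed by two phase-shifted fields, one along the static field and one across it. They described the nonadiabatic regime by simulations and by a second-order expansion in the couplings $\Omega_xJ_n(\Omega_z/\omega)$. They left an analytical formula for the Rabi-like frequency as an open task.

For a single linearly polarized drive, the standard formulas come from the Bessel-function rotating-wave approximation and from the adiabatic-impulse model [3,5,6]. Exact solutions use Heun functions and continued fractions [7,8]. Elliptical polarization has been treated with the static field normal to the ellipse [9], whereas in the XZ scheme it lies in the plane of the ellipse. Recent work provides an exact-WKB representation evaluated by low-frequency expansion [10], Magnus and other series [11,12], and effective Hamiltonians for combined longitudinal and transverse drives [13,14]. To our knowledge, none of these gives an explicit bound on the XZ frequency for arbitrary amplitudes, or a closed formula with a uniform error estimate from weak to strong tunneling. We obtain both.

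Our tool is the Floquet flow equation [15] in the form that creates no new harmonics [16,17]. It is normally used to remove the drive, and we run it in the opposite direction. For a qubit it is an isomonodromic deformation of Painlevé III type [18]. Theorem 1 below is accordingly a connection formula of the kind derived by Novokshenov and Kitaev [19,20], and related deformations have been applied to Josephson junctions [21]. We prove the formula directly for every physical initial condition. The main additions are Theorems 2 and 3, which control its parameters at finite amplitude.

Section "The qubit system and its Rabi-like frequency" introduces the parameters. Section "Theoretical treatment" presents the flow and the three theorems, and Section "LZSM data analysis" applies them to Ref. [4]. The Appendices contain the derivations.

## The qubit system and its Rabi-like frequency

### Hamiltonian

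With $\hbar=1$, the XZ Hamiltonian is

$$
H=\tfrac12\mathbf h\cdot\boldsymbol\sigma,\qquad 
\mathbf h=\big(\Omega_x\cos\omega t,\;0,\;\omega_{0z}+\Omega_z\cos(\omega t+\Phi)\big). \tag{1}
$$

The propagator $U$ over the period $T=2\pi/\omega$ rotates the Bloch vector by a fixed angle. Sampled once per period, all populations and coherences therefore oscillate at one frequency $\Omega_{Rl}\in[0,\omega/2]$, given by

$$
\cos(\pi\Omega_{Rl}/\omega)=\left|\tfrac12\operatorname{tr}U\right|. \tag{2}
$$

### Dressing ellipse

Let $S=\Omega_z^2+\Omega_x^2e^{-2i\Phi}$. We assume $S\ne0$, which excludes only a circular or absent drive. Define

$$
r=\frac{|S|^{1/2}}{\omega},\qquad 
a^2=\frac{\Omega_x^2+\Omega_z^2-|S|}{2\omega^2},\qquad
\nu=\left|\operatorname{Re}\frac{\omega_{0z}\Omega_z}{\omega\sqrt S}\right|,\qquad
\mu=\left|\operatorname{Im}\frac{\omega_{0z}\Omega_z}{\omega\sqrt S}\right|. \tag{3}
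$$

The drive is $\operatorname{Re}(\mathbf c\,e^{i\omega t})$ with $\mathbf c\cdot\mathbf c=e^{2i\Phi}S$. A shift of the time origin makes $\mathbf c\cdot\mathbf c$ positive without changing $\operatorname{tr}U$. In units $\omega=1$ the field then reads

$$
\mathbf h=\mathbf b+r(\mathbf p\cos t+\mathbf q\sin t),
$$

$$
|\mathbf p|^2-|\mathbf q|^2=1,\qquad \mathbf p\cdot\mathbf q=0,\qquad \mathbf b\cdot\mathbf p=\nu,\qquad \mathbf b\cdot\mathbf q=\pm\mu. \tag{4}
$$

Thus $r$ is half the distance between the foci of the dressing ellipse, and $a\geq0$ is its minor semiaxis. The static field along the minor axis has magnitude $\Delta$, where

$$
\Delta^2=\frac{\omega_{0z}^2}{\omega^2}-\frac{\nu^2r^2}{r^2+a^2},\qquad \mu=\frac{a\Delta}{r}.
$$

We also put $E_0=\omega_{0z}^2/\omega^2+a^2$. The standard LZSM problem is the case $a=0$, with amplitude $r$, bias $\nu$ and tunnel splitting $\Delta$.

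## Theoretical treatment

Replace $r$ in the field by a running amplitude $\rho\ge r$, and let a dot denote $\rho\,\partial_\rho$. Starting from the physical vectors at $\rho=r$, solve

$$
\dot{\mathbf b}=\rho^2\,\mathbf p\times\mathbf q,\qquad 
\dot{\mathbf p}=\mathbf b\times\mathbf q,\qquad 
\dot{\mathbf q}=-\mathbf b\times\mathbf p. \tag{5}
$$

With $\mathbf k=\mathbf p\sin t-\mathbf q\cos t$, these equations give $\partial_\rho\mathbf h-\partial_t\mathbf k+\mathbf h\times\mathbf k=0$. This is the compatibility condition for $i\partial_t\psi=\frac12\mathbf h\cdot\boldsymbol\sigma\,\psi$ and $i\partial_\rho\psi=\frac12\mathbf k\cdot\boldsymbol\sigma\,\psi$. Since $\mathbf k$ is periodic in $t$, $U$ changes only by conjugation. Its trace can therefore be evaluated at $\rho\to\infty$, where the two passages of each period become ideal Landau-Zener crossings.

### Exact law

For $D\ge\mu$ put $\delta_\pm=(D\pm\mu)/2$ and $P_\pm=e^{-2\pi\delta_\pm}$, and define

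$$
\mathcal F(D,\varphi)=e^{-\pi D}\cos\pi\nu-\sqrt{(1-P_+)(1-P_-)}\,
\cos\!\big[\varphi-\arg\Gamma(1+i\delta_+)-\arg\Gamma(1+i\delta_-)\big]. \tag{6}
$$

**Theorem 1.** *The solution of*

$$
\ddot y+4(\rho^2-E)y+6\rho^2y^2=2(E-\nu^2-\mu^2),\qquad \dot E=2\rho^2y, \tag{7}
$$

*with $y(r)=a^2/r^2$, $\dot y(r)=0$ and $E(r)=E_0$, exists for all $\rho\ge r$. There are constants $D\ge\mu$ and $\varphi$ such that, as $\rho\to\infty$,*

$$
\rho y=D-\sqrt{D^2-\mu^2}\,\sin(2\rho+D\ln4\rho-\varphi)+o(1). \tag{8}
$$

*With these constants, $\frac12\operatorname{tr}U=\mathcal F(D,\varphi)$ exactly.*

The quasienergies are thus those of a two-passage interferometer, even when the physical crossings overlap or are absent. The diabatic phase $\pi\nu$ and the ratio $P_-/P_+=e^{2\pi\mu}$ follow directly from Eq. (3). Only $D$ and $\varphi$ require the flow.

### Lower bound on the frequency

For $r>\nu$ let $\kappa=\sqrt{r^2-\nu^2}$.

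**Theorem 2.** *We have $D\le D_*$ for either of the choices*

$$
D_*=\frac{E_0+\frac14}{2r}\quad(\text{any } r>0),\qquad
D_*=\frac1{2\kappa}\left[E_0-\nu^2+\frac14+\frac{\nu^2}{2\kappa^2}+\frac{9\nu^4}{20\kappa^4}\right]\quad(r>\nu). \tag{9}
$$

*Consequently, with $P_*=e^{-\pi D_*}$,*

$$
\cos\frac{\pi\Omega_{Rl}}{\omega}\le P_*|\cos\pi\nu|+\sqrt{1-2P_*\cosh\pi\mu+P_*^2}
\le 1-P_*\big(\cosh\pi\mu-|\cos\pi\nu|\big). \tag{10}
$$

If $\omega_{0z}\Omega_x\Omega_z\sin2\Phi\ne0$, then $\mu>0$. At such a dressing phase no choice of amplitudes freezes the slow evolution, and Eq. (10) bounds the remaining gap. Linear polarization, in contrast, has exact quasienergy crossings at integer bias [22].

### Closed formula

For $r>\nu$ introduce

$$
\varepsilon=\frac{r^2}{\kappa^3},\qquad \Lambda=\ln\frac4\varepsilon,\qquad 
\xi_0=\frac{\kappa a^2}{r^2},\qquad \zeta_0=\frac{\Delta^2}{\kappa},\qquad R=\xi_0+\zeta_0 .
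$$

For strong longitudinal dressing $\varepsilon\approx\omega/\Omega_z$. The number $R\approx2D$ measures the tunneling strength. With $H_\nu=J_\nu+iY_\nu$ the Hankel function and $H_\nu'$ its derivative, define

$$
\lambda=\frac{\zeta_0-\xi_0}{16\kappa}+\frac{\nu^2(5\xi_0+3\zeta_0)}{16\kappa^3},\qquad
\alpha_\pm=\sqrt{\frac\pi8}\left[e^{-\lambda}\Delta\,H_\nu(r)\mp i\,e^{\lambda}a\,H_\nu'(r)\right], \tag{11}
$$

$$
\chi(D)=\left(\frac1\kappa+\frac{7\nu^2}{\kappa^3}\right)\frac{D^2}{4}
+\left(\frac1\kappa+\frac{3\nu^2}{\kappa^3}\right)\frac{D^2-\mu^2}{8}, \tag{12}
$$

$$
\tilde D=|\alpha_+|^2+|\alpha_-|^2,\qquad 
\tilde\varphi=\pi\nu+\arg(\alpha_+\alpha_-)+\tilde D\Lambda+\chi(\tilde D). \tag{13}
$$

The Bessel Wronskian gives $|\alpha_+|^2-|\alpha_-|^2=\mu$, so the corresponding Landau-Zener parameters are $|\alpha_\pm|^2$. If $\alpha_-=0$, the phase drops out of Eq. (6).

**Theorem 3.** *There is an absolute constant $C$ such that, for all XZ parameters with $r>\nu$ and $\varepsilon\le1$,*

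$$
\left|\tfrac12\operatorname{tr}U-\mathcal F(\tilde D,\tilde\varphi)\right|\le C\,\varepsilon^2R^2(1+R)^2\ln\frac4\varepsilon . \tag{14}
$$

*For any fixed $r>0$ and $\nu\ge0$, the same formula with $\lambda,\chi,\Lambda$ set to zero has error $O\big((a^2+\Delta^2)^2\big)$ as $a,\Delta\to0$.*

The formula sought in Ref. [4] is therefore

$$
\Omega_{Rl}\simeq\frac\omega\pi\arccos\big|\mathcal F(\tilde D,\tilde\varphi)\big|. \tag{15}
$$

It improves on both standard approximations. At fixed $R$, its leading term for $\varepsilon\to0$ is the adiabatic-impulse expression, and Eq. (14) shows that it contains the whole correction of order $\varepsilon$. At fixed $\varepsilon$, its term linear in $R$ is exact. For $a=0$ this term gives

$$
\tfrac12\operatorname{tr}U=\cos\pi\nu-\tfrac12\pi^2\Delta^2J_\nu(r)J_{-\nu}(r)+O(\Delta^4),
$$

which is second-order perturbation theory summed over all photon numbers by Newberger's rule [23]. Unlike a truncation in the coupling, Eq. (15) does not need small $R$.

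Theorem 3 also shows that the first inequality in Eq. (10) is asymptotically sharp. Fix $\nu,\xi_0,\zeta_0$ and let $r\to\infty$. Then $\tilde D$ and $D_*$ both tend to $R/2$, while $\tilde\varphi$ grows like $2r$. The maxima of $|\mathcal F|$ therefore approach the bound.

## LZSM data analysis

The numbers below are hand evaluations of the preceding formulas, without fitted parameters. We list $(\omega,\omega_{0z},\Omega_x,\Omega_z)$ in kHz.

The simulation in Fig. 5 of Ref. [4] uses $(1,\,4.197,\,0.254,\,4.189)$ and $\Phi=\pi$. This gives $r=4.1967$, $\nu=4.1893$, $\Delta=0.2540$ and $a=0$. The two crossings almost coincide, so the adiabatic-impulse model does not apply, and we use the last statement of Theorem 3. With $H_\nu(r)\approx0.2779-0.4792i$ we find $|\alpha_\pm|^2\approx0.00778$, $\tilde\varphi\approx-1.496$ and $\mathcal F\approx0.785$. Hence $\Omega_{Rl}\approx0.213$ kHz, which is the frequency fitted to the simulation in Ref. [4].

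The caesium data in Figs. 2(c) and 4(d) of Ref. [4] have nominal parameters $(1.028,\,4.42,\,6.27,\,31.79)$ and $\Phi=0.70\pi$. Here $r\approx30.75$, $\nu\approx4.323$, $\mu\approx0.081$, $\varepsilon\approx0.034$ and $R\approx0.78$. Equation (13) gives $\tilde D\approx0.390$ and $\tilde\varphi\approx65.57$. The passages are unequal and far from perturbative, with $P_+\approx0.23$ and $P_-\approx0.38$. We obtain $\Omega_{Rl}\approx0.19$ kHz, a period of $5.4\,T$. Theorem 2 gives $D\le0.396$ and $\Omega_{Rl}\ge0.18$ kHz.

For this set Ref. [4] quotes two periods, $4.13(2)\,T$ and $3.00(1)\,T$. Both respect the bound, but neither equals the nominal prediction. Since $\tilde\varphi\approx2r$, lowering the dressing amplitudes by about 0.7% or 1.4% would produce these two values. An experimental test of Eq. (15) thus needs amplitudes calibrated at the $10^{-3}$ level.

## Conclusion

The Rabi-like frequency of the XZ qubit obeys an exact two-passage law, an explicit lower bound and a closed formula with a uniform error estimate. All three results include the standard single-dressing problem.

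We have not evaluated the constant $C$. The estimate (14) is informative when $\varepsilon R(1+R)$ is small, which leaves out the deeply adiabatic range $R\gtrsim\varepsilon^{-1/2}$. Theorems 1 and 2 hold there as well.

## Appendices

### Monotone quantities of the flow

Differentiation shows that Eq. (5) preserves the four relations (4). Put

$$
y=|\mathbf q|^2,\qquad v=-\mathbf b\cdot(\mathbf p\times\mathbf q),\qquad E=|\mathbf b|^2+\rho^2y .
$$

Expanding the vector products gives

$$
\dot y=2v,\qquad \dot E=2\rho^2y,\qquad 
\dot v=(1+2y)|\mathbf b|^2-\nu^2-\mu^2-\rho^2y(1+y), \tag{16}
$$

which is Eq. (7). Since $0\le\dot E\le2E$, the solution exists for all $\rho\ge r$. The XZ vectors are coplanar, so $v(r)=0$. The Gram determinant of $\mathbf b,\mathbf p,\mathbf q$ is

$$
v^2=|\mathbf b|^2y(1+y)-\nu^2y-\mu^2(1+y). \tag{17}
$$

For $X=v/(1+y)$, Eqs. (16) and (17) imply

$$
\dot X=E-2\rho^2y-X^2-\frac{\nu^2}{(1+y)^2},\qquad X^2\le\frac{|\mathbf b|^2y}{1+y}.
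$$

Hence $L_1=(E+X+\frac14)/\rho$ satisfies

$$
\rho\dot L_1=-\left(X+\tfrac12\right)^2-\frac{\nu^2}{(1+y)^2}\le0,\qquad 
\rho L_1\ge\left(|\mathbf b|-\tfrac12\right)^2+\rho^2y .
$$

So $L_1$ decreases to a limit, which we define to be $2D$. The same relations give successively

$$
|\mathbf b|^2=O(\rho),\qquad y=O(\rho^{-1}),\qquad X=O(1),\qquad E/\rho=2D+O(\rho^{-1}). \tag{18}
$$

From now on $\kappa,\varepsilon,\Lambda$ are taken at the running amplitude $\rho$. For $\rho>\nu$ put $\gamma=\rho^2/\kappa^2$ and

$$
L_2=\frac{E-\nu^2+\gamma X}{\kappa}+\frac1{4\kappa}+\frac{\nu^2}{2\kappa^3}+\frac{9\nu^4}{20\kappa^5}.
$$

Using $\dot\kappa=\gamma\kappa$ and $\dot\gamma=2\gamma(1-\gamma)$, we find

$$
\dot L_2=-\frac\gamma\kappa\left[\left(X+\tfrac32\gamma-1\right)^2+\nu^2\left((1+y)^{-2}-1+2y\right)\right]\le0 .
$$

This function also tends to $2D$. Evaluating $L_1$ and $L_2$ at $\rho=r$, where $X=0$, proves $D\le D_*$.

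Now let $P=e^{-\pi D}$. Theorem 1, proved below, gives

$$
\left|\tfrac12\operatorname{tr}U\right|\le P|\cos\pi\nu|+\sqrt{1-2P\cosh\pi\mu+P^2}.
$$

The right side is nonincreasing on $0<P\le e^{-\pi\mu}$, because $(\cosh\pi\mu-P)^2$ is at least the radicand. Replacing $P$ by $P_*\le P$ gives the first inequality (10). The second holds because the radicand is at most $(1-P\cosh\pi\mu)^2$. This proves Theorem 2.

### Landau-Zener limit

We use the Landau-Zener propagator, including its phase [2,3]. Let

$$
G(\delta)=\frac{\sqrt{2\pi}\,e^{-\pi\delta/2}}{\Gamma(1+i\delta)},\qquad \delta|G(\delta)|^2=1-e^{-2\pi\delta}.
$$

For the Hamiltonian $\frac12\begin{pmatrix}s&\bar g\\ g&-s\end{pmatrix}$ and $\delta=|g|^2/4$, the propagator from $s=-\ell$ to $s=\ell$ is

$$
V(g)=\begin{pmatrix}e^{-\pi\delta}&-\bar z\\ z&e^{-\pi\delta}\end{pmatrix}+O(\ell^{-1}),\qquad 
z=\frac g2\,G(\delta)\,e^{i(\ell^2/2+2\delta\ln\ell-3\pi/4)}, \tag{19}
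$$

uniformly for bounded $g$.

Choose right-handed axes $1,2,3$ with the first two along $\mathbf p$ and $\mathbf q$ (any orthogonal second axis if $\mathbf q=0$). Quantizing along the first axis gives

$$
H=\frac12\begin{pmatrix}h_1&\bar w\\ w&-h_1\end{pmatrix},\qquad 
h_1=b_1+\rho\sqrt{1+y}\cos t,\qquad w=b_2+ib_3+\rho\sqrt y\sin t,
$$

where $b_1=\nu/\sqrt{1+y}$. By Eq. (18), the numbers $g_\pm=w(\pm\pi/2)/\sqrt\rho$ satisfy

$$
\tfrac14|g_\pm|^2=\tfrac12(D\pm\mathbf b\cdot\mathbf q)+O(\rho^{-1}),\qquad 
\bar g_+g_-=2(D-\rho y-iv)+o(1). \tag{20}
$$

In particular $D\ge\mu$.

Fix a large $\ell$ and let $\rho\to\infty$. In the windows $|t\pm\pi/2|\le\ell/\sqrt\rho$, rescale time by $\sqrt\rho$. The Hamiltonian then differs from a Landau-Zener Hamiltonian by $o(1)$, uniformly. Up to $o(1)$, the two propagators are $V(g_-)$ and $\sigma_xV(\bar g_+)\sigma_x$.

On the two remaining arcs, let $u\ge\ell/\sqrt\rho$ be the distance to the nearest window centre. There $w/h_1=O(\rho^{-1/2}u^{-1})$, and its time derivative is $O(\rho^{-1/2}u^{-2})$. The rotation that diagonalizes $H$ is thus within $O(\ell^{-1})$ of the identity and has total variation $O(\ell^{-1})$. The arc propagators are $\exp(\mp iI_\pm\sigma_z/2)+O(\ell^{-1})$, where $I_\pm=\int|\mathbf h|\,dt$ and $\pm$ is the sign of $h_1$.

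Expand $|\mathbf h|=|h_1|+|w|^2/(2|h_1|)+O(|w|^4/|h_1|^3)$. The remainder integrates to $O(\ell^{-2})$. The part of $|w|^2$ even in $\sin t$ is $E-b_1^2-\rho^2y\cos^2t$. With Eq. (18) this gives

$$
\int|h_1|\,dt=2\rho+\rho y-\ell^2\pm\pi\nu+o(1),\qquad 
\int\frac{|w|^2}{2|h_1|}\,dt=D\ln\frac{4\rho}{\ell^2}-\rho y+o(1).
$$

In the trace of the product of the four propagators, the $\ell$-dependent phases cancel. Since $\ell$ is arbitrary,

$$
\tfrac12\operatorname{tr}U=e^{-\pi D}\cos\pi\nu
+\operatorname{Re}\!\left[\tfrac i2\,G(\delta_+)G(\delta_-)(D-\rho y-iv)\,e^{i(2\rho+D\ln4\rho)}\right]+o(1). \tag{21}
$$

### Hankel variables

Write $F=\sqrt{\pi/2}\,H_\nu(\rho)=\sqrt n\,e^{i\vartheta}$, and put

$$
\beta=\dot n/2,\qquad m=\nu^2n^3,\qquad \theta=1-\kappa^2n^2 .
$$

A prime now denotes $d/d\vartheta$. Bessel's equation $\ddot F+\kappa^2F=0$ and the Wronskian give

$$
\dot\vartheta=1/n,\qquad \dot F=(\beta+i)F/n,\qquad n'=2\beta n,\qquad m'=6\beta m,\qquad \beta'=\beta^2+\theta .
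$$

We use two facts from Ref. [24], §13.74: $n$ decreases with $\rho$, and $\kappa n$ increases to 1 on $\rho>\nu\geq 0$. They imply $0\le-\beta\le\varepsilon/2$, and that $\theta\ge0$ is decreasing. Since $\theta\le n\dot\beta$ and $\varepsilon=\kappa^{-1}+\nu^2\kappa^{-3}$ decreases,

$$
\int_\kappa^\infty\theta\,\frac{d\kappa}{\kappa}\le\int_\rho^\infty\varepsilon\dot\beta\,\frac{d\rho}{\rho}\le\frac{\varepsilon^2}{2}.
$$

Applying this at $\kappa/2$ yields $\theta\le32\varepsilon^2/\ln2$. For $\varepsilon\le1$, comparison with the point $10\kappa$ then gives $\kappa n\ge0.07$.

In the rest of the paper, implied constants in estimates involving $\varepsilon\le1$ are absolute. We have

$$
n,m,\beta=O(\varepsilon),\qquad n',m',\beta'=O(\varepsilon^2),\qquad \kappa n=1+O(\varepsilon^2).
$$

Since $-\varepsilon'=n(1+3\nu^2/\kappa^2)\varepsilon$ is comparable to $\varepsilon^2$, we also have $\int_\vartheta^\infty\varepsilon^{k+1}d\vartheta=O(\varepsilon^k)$ for $k\geq1$. With all integrals running from $\vartheta$ to $\infty$,

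$$
\begin{gathered}
\int\beta n\,d\vartheta=-\frac n2,\qquad \int\beta m\,d\vartheta=-\frac m6,\qquad n+3m=\Lambda'+O(\varepsilon^3),\\
\int(n+m)n\,d\vartheta=\frac1\kappa+O(\varepsilon^3),\qquad \int(n+m)m\,d\vartheta=\frac{\nu^2}{3\kappa^3}+O(\varepsilon^3).
\end{gathered} \tag{22}
$$

The last two follow from $n\,d\vartheta=d\rho/\rho$ and $\varepsilon\,d\rho/\rho=d\kappa/\kappa^2$.

With $Z=E-\nu^2-\mu^2-\kappa^2y$, Eq. (16) becomes

$$
\dot y=2v,\qquad \dot Z=-2\kappa^2v,\qquad \dot v=Z-\kappa^2y+f/n,\qquad f=n\big[2(E-\nu^2)y-3\rho^2y^2\big].
$$

The quantities

$$
d=\tfrac12\big(|F|^2Z-2\beta v+|\dot F|^2y\big),\qquad A=\tfrac14\big(F^2Z-2F\dot Fv+\dot F^2y\big) \tag{23}
$$

would be constant if $f$ vanished. Put

$$
\xi=y/n,\qquad \eta=v-\beta\xi,\qquad x=\xi-d,\qquad B=x-i\eta .
$$

Then $A=-\frac12\bar Be^{2i\vartheta}$ and $nZ=2d+2\beta\eta-(1-\beta^2)\xi$. Substitution gives $\xi'=2\eta$, $\eta'=-2x+f$, and the exact equations

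$$
B'=2iB+(\beta-i)f,\qquad d'=-\beta f. \tag{24}
$$

Here $f=f_0+f_1+n(2\beta^2+\theta)\xi^2$, with

$$
f_0=(n-3m)d^2-2(n+3m)\,d\,x-3(n+m)x^2,\qquad f_1=4n\beta\eta\xi+2\mu^2n^2\xi .
$$

Equation (17) becomes

$$
d^2-|B|^2=yZ-v^2=\mu^2+(\nu^2y-Z-\mu^2)y^2. \tag{25}
$$

Equations (23)–(25) hold for all $\rho>0$, with $\kappa^2=\rho^2-\nu^2$ of either sign. By Eq. (18), $B$ is bounded and $d\to D$.

### Second-order averaging

Define

$$
W=-\tfrac12(n-3m)d^2+\tfrac14(n+3m)\,d\,\bar B+(n+m)\left(\tfrac12x^2+\eta^2+ix\eta\right).
$$

In this subsection $R$ is any upper bound on $|d|$, $|B|$ and $\mu$ at an initial point. We write $\mathcal E_j=\varepsilon^2R^2(1+R)^j$.

**Lemma.** *There is an absolute $c>0$ such that, if $\varepsilon\le1$ and $\varepsilon R(1+R)\le c$ at the initial point, then*

$$
D=d+\tfrac12(n-m)d^2-\tfrac14(3n+m)|B|^2+O(\mathcal E_1), \tag{26}
$$

$$
\lim_{\rho\to\infty}Be^{-i(2\vartheta+D\Lambda)}
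=\left[B+W-\tfrac12(n-m)\,d\,B\right]e^{-i(2\vartheta+D\Lambda+\chi(D))}+O(\mathcal E_2). \tag{27}
$$

*The right sides are evaluated at the initial point.*

*Proof.* We first work on the maximal interval where $|d|,|B|\le2R$. Direct differentiation gives

$$
(2\eta\,\partial_x-2x\,\partial_\eta-2i)W=if_0+i(n+3m)\,d\,B .
$$

By Eq. (24), $B_1=B+W$ therefore satisfies

$$
B_1'=i\big[2+(n+3m)d\big]B_1+Q+O(\varepsilon\mathcal E_2),
$$

$$
Q=\beta f_0-if_1+f_0\,\partial_\eta W-i(n+3m)\,d\,W+\beta(2n\,\partial_n+6m\,\partial_m)W=O(\mathcal E_1).
$$

The coefficient of $B_1$ is imaginary, $W=O(\varepsilon R^2)$ and $d'=O(\mathcal E_1)$. So $|B|$ and $d$ change by $O(\varepsilon R^2(1+R))$ in total. For small $c$ this is less than $R/2$, and the interval extends to infinity. Equation (25) gives $|B|^2=d^2-\mu^2+O(\varepsilon R^3)$.

Next, write $Q$ as a polynomial in $B$ and $\bar B$. A term $M$ proportional to $B^k\bar B^l$ obeys $M'=2i(k-l)M+O(\varepsilon\mathcal E_2)$. If $k-l\ne1$, we remove it by subtracting $M/[2i(k-l-1)]$ from $B_1$.

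The polynomial $W$ has no term with $k-l=1$. The terms of $\beta f_0-if_1$ with $k-l=1$ sum to $[\beta(n-3m)d-i\mu^2n^2]B$. For the remaining product we use

$$
\partial_\eta W=\tfrac i4(n+3m)d+\tfrac i2(n+m)(3B-\bar B).
$$

We obtain a variable $B_2=B_1+O(\mathcal E_1)$ with

$$
B_2'=\big\{i[2+(n+3m)d+\Psi]+\beta(n-3m)d\big\}B_2+O(\varepsilon\mathcal E_2), \tag{28}
$$

$$
\Psi=-\mu^2n^2-\tfrac14(n+3m)^2d^2+\tfrac32(n+m)(n-3m)d^2-\tfrac{15}8(n+m)^2|B|^2 .
$$

Removing the terms with $k\ne l$ from $-\beta f_0$ in the same way gives $d_2=d+O(\mathcal E_0)$ with

$$
d_2'=-\beta\left[(n-3m)d^2-\tfrac32(n+m)|B|^2\right]+O(\varepsilon\mathcal E_1).
$$

Since $f=O(\varepsilon R^2)$, Eq. (24) gives $d=D+O(\varepsilon R^2)$. Within the stated errors we may thus replace $d^2$ by $D^2$ and $|B|^2$ by $D^2-\mu^2$, both here and in $\Psi$. Integration with Eq. (22) proves Eq. (26), at the initial point and at every later point.

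Insert Eq. (26) into Eq. (28). The expression in braces becomes

$$
i\big[2+(n+3m)D\big]+\beta(n-3m)D-i(n+m)\left[\frac{n+21m}{4}D^2+\frac{n+9m}{8}(D^2-\mu^2)\right],
$$

and the remainder is still $O(\varepsilon\mathcal E_2)$. By Eq. (22), the first term is $i(2\vartheta+D\Lambda)'+O(\varepsilon^3R)$. The second integrates to $-\frac12(n-m)D$, and the third to $-i\chi(D)+O(\varepsilon^3R^2)$. The real part has absolute integral $O(\varepsilon R)$, so the integrating factor is bounded. Variation of constants proves that the limit exists and gives Eq. (27). ∎

*Proof of Theorem 1.* The Lemma applies to every solution at sufficiently large $\rho$, so $A_\infty=\lim Ae^{iD\Lambda}$ exists. Equation (25) gives $|A_\infty|^2=\delta_+\delta_-$. As $\rho\to\infty$,

$$
B=\rho y-D-iv+o(1),\qquad 2\vartheta=2\rho-\pi\nu-\tfrac\pi2+o(1),\qquad \Lambda=\ln4\rho+o(1).
$$

With $\varphi=\pi\nu+\arg A_\infty$, the real part of $B=-2\bar Ae^{2i\vartheta}$ is Eq. (8). Equation (21) becomes

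$$
\tfrac12\operatorname{tr}U=e^{-\pi D}\cos\pi\nu-\operatorname{Re}\big[e^{i\pi\nu}G(\delta_+)G(\delta_-)A_\infty\big]=\mathcal F(D,\varphi). \qquad\blacksquare \tag{29}
$$

### Derivation of the closed formula

We return to $R=\xi_0+\zeta_0$. At $\rho=r$,

$$
v=0,\qquad y=\frac{\xi_0}{\kappa},\qquad Z=\Delta^2-\mu^2+\frac{\nu^2y^2}{1+y},\qquad \mu^2=\xi_0\zeta_0 .
$$

Both $\frac12\operatorname{tr}U$ and $\mathcal F$ lie in $[-1,1]$. If $\varepsilon R(1+R)$ exceeds a fixed small constant, Eq. (14) therefore holds for large enough $C$. Otherwise $d,B,\mu=O(R)$ and the Lemma applies.

For $v=0$ we have

$$
d=\tfrac12\big[nZ+(1+\beta^2)\xi\big],\qquad B=\tfrac12\big[(1+i\beta)^2\xi-nZ\big].
$$

Evaluate these expressions and Eq. (23) also at the trial point $\tilde y=e^{2\lambda}y$, $\tilde Z=e^{-2\lambda}\Delta^2$, $\tilde v=0$. By Eq. (11), $\tilde d=\tilde D$ and $\tilde A=\alpha_+\alpha_-$ exactly.

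In terms that already have size $\varepsilon R^2$, we may put $\eta=0$, $\xi_0=d+x$, $\zeta_0=d-x$, $1/\kappa=n$ and $\nu^2/\kappa^3=m$, at a cost $O(\mathcal E_1)$. To this accuracy,

$$
\tilde d-d=2\lambda x+N,\qquad \tilde B-B=2\lambda d-N,
$$

where

$$
N=\tfrac12\big[n(d^2-x^2)-m(d+x)^2\big],\qquad 2\lambda=-\tfrac14nx+m\left(d+\tfrac14x\right).
$$

Expanding gives

$$
\begin{aligned}
\tilde d-d&=\tfrac12(n-m)d^2-\tfrac14(3n+m)x^2+O(\mathcal E_1),\\
\tilde B-B&=-\tfrac12(n-3m)d^2+\tfrac14(5m-n)\,d\,x+\tfrac12(n+m)x^2+O(\mathcal E_1).
\end{aligned}
$$

These are precisely the corrections in Eqs. (26) and (27) at $\eta=0$. Hence

$$
D=\tilde D+O(\mathcal E_1),\qquad A_\infty=\alpha_+\alpha_-\,e^{i(\tilde D\Lambda+\chi(\tilde D))}+O(\mathcal E_2\Lambda).
$$

On $\delta\ge0$ the function $G$ and its derivative are bounded, because $G=O((1+\delta)^{-1/2})$ and its logarithmic derivative is $O(\ln(2+\delta))$. Substitution in Eq. (29) proves Eq. (14).

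Finally, fix any $r>0$ and $\nu\ge0$, and let $R_0=a^2+\Delta^2\to0$. With $\lambda=0$, the initial values of $d$ and $A$ equal $\tilde D$ and $\alpha_+\alpha_-$ up to $O(R_0^2)$. The forcing $f$ is at least quadratic in $(d,B,\mu)$. So $d$ and $A$ change by $O(R_0^2)$ on the fixed interval leading to a point with $\rho>\nu$ and $\varepsilon\le1$. From there the Lemma gives $D=\tilde D+O(R_0^2)$ and $A_\infty=\alpha_+\alpha_-+O(R_0^2)$. Equation (29) completes the proof of Theorem 3. ∎
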